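\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\B}{\{0,1\}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\val}{\mathrm{val}}

\title{Reaching the feedback bound is NP-complete\\ for a fixed feedback number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Boolean network with interaction graph $G$ has at most $2^\tau$ fixed points, where $\tau$ is the feedback number of $G$. Deciding whether this bound can be reached is the network coding problem with $\tau$ source--sink pairs of unit rate. When the number of pairs is fixed, the problem is polynomial for routing, for monotone networks and for linear networks. We prove that for unrestricted networks it is NP-complete for a fixed number of pairs, over $\B$ and over every other fixed alphabet. Hence, for every sufficiently large fixed $K$, it is NP-complete to decide whether a digraph is the interaction graph of a Boolean network with at least $K$ fixed points. Both results follow from a general reduction: over an alphabet of size $q$, an acyclic network with $m$ messages and any number of receivers is equivalent to a network with only $m+C_q$ source--sink pairs. We also obtain, without any complexity assumption, that a fixed number of pairs may require arbitrarily many coding vertices.
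\end{abstract}

\section{Introduction}\label{sec:intro}

A {\em Boolean network} is a map
\[
f:\B^n\to\B^n,\qquad f=(f_1,\dots,f_n).
\]
Its {\em interaction graph} has vertices $1,\dots,n$ and an arc $uv$ whenever the variable $x_u$ is essential in $f_v$. In models of gene regulation, this graph is often the only available data, and the fixed points of $f$ are the stable states one wants to predict. This leads to two parameters of a digraph $G$: the largest number $\phi(G)$ of fixed points of a network with interaction graph $G$, and the largest number $\phi'(G)$ when the interaction graph may be any subgraph of $G$.

\medskip
Let $\nu$ be the largest number of disjoint cycles of $G$, and let the {\em feedback number} $\tau$ be the least number of vertices meeting all the cycles. Then
\[
\nu+1\leq\phi(G)\leq\phi'(G)\leq 2^\tau .
\]
The last inequality is the {\em feedback bound} of Riis \cite{R07} and Aracena \cite{A08}. The first is due to Aracena, Richard and Salinas \cite{ARS17}, who prove it with monotone networks. Furthermore, $\tau$ is bounded by a function of $\nu$ \cite{RRST96}, and by a polynomial according to recent work \cite{CILNS26,LPZ26}. So the cycle structure gives an approximate answer to the question: {\em Which digraphs allow $K$ fixed points?} This paper is about the exact answer.

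\medskip
The extreme case $\phi'(G)=2^\tau$ is the {\em binary network coding problem} \cite{R07,GRF16,ARS17}. Cutting $G$ along a minimum feedback vertex set gives an acyclic network with $\tau$ source--sink pairs, and the bound is reached exactly when every sink can recover the bit of its own source. For a fixed number of pairs, the following cases are polynomial:
\begin{itemize}
\item routing, by the theorem of Fortune, Hopcroft and Wyllie \cite{FHW80};
\item monotone networks, since they reach the bound if and only if $\nu=\tau$ \cite{GRF16,ARS17}, a condition that can be tested by \cite{RRST96};
\item linear networks over a fixed field, by a theorem of Iwama, Nishimura, Paterson, Raymond and Yamashita \cite{INPRY08};
\item unrestricted networks with two pairs, by a theorem of Wang and Shroff \cite{WS10}.
\end{itemize}

In the opposite direction, the hardness results that we know of all let some parameter grow: the number of receivers in \cite{LL04}, the rates in \cite{KATW18}, the alphabet and the number of messages in \cite{L23}. If a sign is prescribed on each arc, deciding whether $K$ fixed points are possible is NP-complete for every fixed $K\geq 2$, as shown by Bridoux, Durbec, Perrot and Richard \cite{BDPR22}, who also raise the unsigned question. But signs restrict the local functions, whereas in the definition of $\phi'$ every vertex may compute what it likes and every arc may be ignored. To our knowledge, the complexity of the unrestricted problem, for a fixed alphabet and a fixed number of pairs or of fixed points, has remained open.

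\subsection{Results}

\subsubsection{Network coding}

Our main result is the following (Theorem~\ref{thm:unicast}).
\begin{quote}
{\em For every $q\geq 2$ there is a constant $k$ such that it is NP-complete to decide whether an acyclic network with $k$ source--sink pairs of unit rate is solvable over an alphabet of size $q$.}
\end{quote}
It comes from a general reduction. Dougherty and Zeger \cite{DZ06} showed that arbitrary demands can be simulated by source--sink pairs, at the cost of one new pair for each additional demand. We show that this cost can be made independent of the number of demands (Theorem~\ref{thm:merge}).
\begin{quote}
{\em For every $q\geq 2$ there is a constant $C_q$ such that every acyclic network with $m$ messages can be turned into a network with $m+C_q$ source--sink pairs, of linear size, without changing its solvability over an alphabet of size $q$.}
\end{quote}

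The difficulty is that a bounded number of sinks must check an unbounded number of constraints, although any part of the network may be left unused. We send two symbols alternately through a chain of stages. At each stage, the symbol is spread over several wires, and it can be recovered only with the help of a control symbol. This control symbol has to be computed through the wires of the {\em next} stage, and this forces the next symbol to be spread in the same way. So an obligation imposed on the first stage is passed on to all the others, and one constraint can be attached to each stage.

\subsubsection{Number of fixed points}

In terms of Boolean networks we get the following (Theorem~\ref{thm:fixed}).
\begin{quote}
{\em For every sufficiently large fixed $k$, the equalities $\phi'(G)=2^\tau$ and $\phi(G)=2^\tau$ are NP-complete to decide among digraphs with $\tau=k$. For every sufficiently large fixed $K$, the inequalities $\phi'(G)\geq K$ and $\phi(G)\geq K$ are NP-complete to decide.}
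\end{quote}

The construction also has unconditional consequences. In multicast networks, the number of vertices that need to code is bounded in terms of the numbers of messages and receivers \cite{LSB06}. We show that no such bound exists for source--sink pairs (Proposition~\ref{pro:coding}). Therefore, while $\phi'(G)\geq 2$ just means that $G$ has a cycle, there are values of $K$ for which $\phi'(G)\geq K$ is described by no finite list of motifs (Proposition~\ref{pro:motifs}).

\subsection{Notations and basic definitions}

We fix an integer $q\geq 2$ and the alphabet $A=\mathbb{Z}/q\mathbb{Z}$. Constants may depend on $q$. We write $[n]=\{1,\dots,n\}$. The parameters $\phi_q$ and $\phi'_q$ are defined as $\phi$ and $\phi'$, with maps $f:A^n\to A^n$.

\medskip
An {\em instance} is an acyclic digraph with a list of demands. The vertices of in-degree zero are the {\em inputs}, and a {\em demand} is a pair $(D,u)$, where $D$ is a set of vertices and $u$ is an input. A {\em code} gives to every other vertex a {\em local function}, which computes its value in $A$ from the values of its in-neighbors. Each assignment of values to the inputs then gives a value to every vertex, and we use the same letter for a vertex and its value. We say that $D$ {\em determines} $u$ if any two assignments that give the same values on $D$ give the same value to $u$. A {\em solution} is a code in which $D$ determines $u$ for every demand $(D,u)$. Two instances are {\em equivalent} if both are solvable or neither is.

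\medskip
An instance is {\em $k$-unicast} if it has $k$ inputs and each of them occurs in exactly one demand. The usual model of network coding, where symbols travel on edges of unit capacity, is obtained by splitting each vertex into an edge and adding one sink for each demand. The {\em size} of an instance is the number of its vertices and arcs plus the total size of its demands. In constructions, $v\leftarrow W$ means that $v$ is a new vertex whose in-neighbors are listed in $W$.

\medskip
We will often use the following cancellation rule, for maps $g,\mu,\mu':A\to A$:
\begin{equation}\label{eq:cancel}
\text{\em if $g\circ\mu=g\circ\mu'$ and this map is a permutation, then $\mu=\mu'$.}
\end{equation}
Indeed, $g$ is then surjective, and thus injective.

\subsection{Organization}

Section~\ref{sec:oracles} shows how to simulate a fixed family of correlated inputs. Section~\ref{sec:chain} contains the chain of stages. The results on network coding are proved in Section~\ref{sec:unicast}, and those on fixed points in Section~\ref{sec:fixed}. Open questions are discussed in Section~\ref{sec:conclusion}.

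\section{Simulation of correlated inputs}\label{sec:oracles}

\subsection{A characterization of indicator functions}

We first show that the indicator functions of the points of a set can be recognized by counting values.

\begin{lemma}\label{lem:indicators}
Let $\Omega$ be a set of size $N>q^2$ and let $e_1,\dots,e_N$ be functions defined on $\Omega$. Suppose that any $q^2-1$ of them take jointly at most $q^2$ values, and that any $N-1$ of them separate the points of $\Omega$. Then there is a bijection $\sigma:[N]\to\Omega$ such that each $e_i$ is constant on $\Omega\setminus\{\sigma(i)\}$.
\end{lemma}

\begin{proof}
For $J\subseteq[N]$, the functions $e_i$ with $i\in J$ partition $\Omega$ into classes; let $r(J)$ be the number of these classes. If $r(J)<N$, then $r(J)$ can be increased by adding a suitable index to $J$. So if $r(J)\geq|J|+2$ for some $J$ of size one or two, then $J$ extends to a set of size $q^2-1$ with at least $q^2+1$ classes, which is impossible. Hence each $e_i$ takes at most two values, and any two of them take jointly at most three values.

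\medskip
It follows that adding an index $i$ to a set $J$ increases $r(J)$ by at most one. Otherwise $e_i$ splits two classes, these classes are separated by some $e_j$ with $j\in J$, and $(e_i,e_j)$ takes four values. Thus $r(J)\leq|J|+1$ for all $J$.

\medskip
Let $i\neq j$. The $N-2$ other functions define at most $N-1$ classes, so they agree on two distinct points. Since any $N-1$ functions separate these points, they differ on both $e_i$ and $e_j$. Distinct pairs $\{i,j\}$ give in this way distinct pairs of points, and there are only $\binom N2$ pairs of points. So any two points differ on exactly two of the functions.

\medskip
Fix $x_0\in\Omega$, and for $x\neq x_0$ let $B(x)=\{i:e_i(x)\neq e_i(x_0)\}$. These are $N-1\geq 4$ distinct sets of size two, and any two of them intersect. Hence they are the sets $\{i_0,j\}$, $j\neq i_0$, for some $i_0$. We set $\sigma(i_0)=x_0$, and $\sigma(j)=x$ if $B(x)=\{i_0,j\}$.
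\end{proof}

\subsection{Instances with oracles}

\begin{definition}
Let $S$ be a finite non-empty set of {\em states} and let $\Psi$ be a finite list of maps from $S$ to $A$. An {\em $(S,\Psi)$-instance} is an instance that has, besides its ordinary inputs, one input for each $\psi\in\Psi$, called an {\em oracle}. An assignment consists of a state $s$ and of arbitrary values for the ordinary inputs, and it gives the value $\psi(s)$ to the oracle $\psi$. Solutions are defined as before, with respect to these assignments.
\end{definition}

Using demands to force relations between the values of vertices is a standard technique (see for instance \cite{DFZ05,L23}). With Lemma~\ref{lem:indicators}, it allows us to force any fixed correlation.

\begin{lemma}\label{lem:oracles}
Fix $S$ and $\Psi$. Every $(S,\Psi)$-instance with at most one demand for an oracle can be turned, in linear time, into an equivalent instance without oracles. The ordinary inputs keep exactly the same demands, and the number of other inputs and of other demands is bounded by a function of $q$, $|S|$ and $|\Psi|$.
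\end{lemma}

\begin{proof}
Composing the oracles with a surjection onto $S$ does not change the solutions. So we may assume that $S=A^r$ with $r\geq 3$.

\medskip
We add inputs $X=(X_1,\dots,X_r)$, and inputs $w_s$ ($s\in S$) and $w_\psi$ ($\psi\in\Psi$), called {\em keys}. We add the vertices
\[
y_s\leftarrow X,w_s\qquad\qquad y_\psi\leftarrow X,w_\psi\qquad\qquad b_J\leftarrow X\qquad\qquad b'_J\leftarrow X
\]
where $J$ ranges over the subsets of $S$ of size $q^2-1$. Each oracle $\psi$ becomes a normal vertex, with in-neighbors $y_\psi$ and $w_\psi$. For $T\subseteq S$ we set $R_T=\{y_s,w_s:s\in S\setminus T\}$. We keep the demands for ordinary inputs, remove the demand for an oracle, and add the following demands:
\begin{enumerate}
\item[(a)] $\{y_s,b_J,b'_J\}$ determines $w_s$, for all $J$ and all $s\in J$;
\item[(b)] $R_{\{s\}}$ determines each $X_i$, for all $s\in S$;
\item[(c)] $R_{\{s,s'\}}\cup\{y_\psi\}$ determines $w_\psi$, for all $\psi$ and all $s\neq s'$ with $\psi(s)=\psi(s')$;
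\item[(d)] if $(D,\psi)$ is the removed demand, $R_{\{s,s'\}}\cup D$ determines each $X_i$, for all $s,s'$ with $\psi(s)\neq\psi(s')$.
\end{enumerate}

Suppose that the original instance has a solution. We regard $X$ as the state and keep the local functions of the solution. We set $y_s=w_s+1$ if $X=s$, and $y_s=w_s$ otherwise. We set $y_\psi=w_\psi+\psi(X)$, and the vertex $\psi$ computes $y_\psi-w_\psi=\psi(X)$. The pair $(b_J,b'_J)$ has $q^2$ values, so it can tell which element of $J$, if any, is equal to $X$. This gives (a). The values on $R_T$ reveal $X$ if $X\notin T$, and otherwise they reveal that $X\in T$. This gives (b), (c) and (d).

\medskip
Conversely, take a solution of the new instance. For $x\in A^r$, let $e_s(x)$ be the map $w_s\mapsto y_s$ obtained when $X=x$, and define $e_\psi(x)$ similarly. If $x$ and $x'$ give the same value to $(b_J,b'_J)$, then $e_s(x)=e_s(x')$ for all $s\in J$, by (a) and (\ref{eq:cancel}). So any $q^2-1$ of the functions $e_s$ take jointly at most $q^2$ values. By (b), any $|S|-1$ of them separate the points of $A^r$. Thus Lemma~\ref{lem:indicators} gives a bijection $\sigma:S\to A^r$ such that each $e_s$ is constant outside $\sigma(s)$. In particular:
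\begin{equation}\label{eq:blind}
\text{\em for fixed keys, $X=\sigma(s)$ and $X=\sigma(s')$ give the same values on $R_{\{s,s'\}}$.}
\end{equation}
By (\ref{eq:blind}), (c) and (\ref{eq:cancel}), we have $e_\psi(\sigma(s))=e_\psi(\sigma(s'))$ whenever $\psi(s)=\psi(s')$. Hence there is a map $\chi_\psi:A\to A$ such that, when $X=\sigma(s)$ and all the keys are $0$, the vertex $\psi$ has value $\chi_\psi(\psi(s))$.

\medskip
We define a code for the original instance by keeping the local functions, and applying $\chi_\psi$ to the value of $\psi$ wherever it is read. In the state $s$, every vertex other than an oracle has the value that it has in the new instance when $X=\sigma(s)$ and the keys are $0$. So two assignments that agree on a set $D$ of the original instance also agree on $D$ in the new one. This shows that the demands for ordinary inputs are satisfied, and the demand for an oracle is satisfied by (d) and (\ref{eq:blind}).
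\end{proof}

\section{Checking many demands with two inputs}\label{sec:chain}

\subsection{Reading combinatorial lines}

We set $L=q^{q-1}$. For a non-empty set $T\subseteq[L]$, a {\em $T$-line} is a set of $q$ words of $A^L$ obtained by fixing the coordinates outside $T$ and giving a common value $d\in A$ to the coordinates in $T$. These are the combinatorial lines of Hales and Jewett \cite{HJ63}. A map $F:A^L\to A$ {\em reads} $T$ if it is injective on every $T$-line, and it reads a family of sets if it reads each of them.

\begin{lemma}\label{lem:lines}
There is a family $\cT$ of non-empty subsets of $[L]$, containing all the singletons, and a partition of $\cT$ into $q$ non-empty classes $\cT_c$, $c\in A$, such that each class $\cT_c$ is read by some map $F_c$ and no map reads two classes.
\end{lemma}

\begin{proof}
For a family $\cT$, let $M(\cT)$ be the least number of maps needed for each member of $\cT$ to be read by one of them. The sum of the coordinates reads all the singletons, so $M=1$ for the family of singletons. Each non-empty set is read by a projection, so adding a set increases $M$ by at most one.

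\medskip
Given $q-1$ maps, two of the $L+1$ words $1^j0^{L-j}$, $0\leq j\leq L$, have the same image under all of them. These two words lie on a common $T$-line, so none of the maps reads $T$. Thus $M\geq q$ for the family of all non-empty sets, and some family $\cT$ containing the singletons has $M(\cT)=q$. Take maps $F_c$, $c\in A$, that witness this, and put each $T\in\cT$ in one class $\cT_c$ such that $F_c$ reads $T$. If a class were empty, or if a map read two classes, we would have $M(\cT)<q$.
\end{proof}

For $q=2$ we have $L=2$, and we can take $\cT_0=\{\{1\},\{2\}\}$ and $\cT_1=\{\{1,2\}\}$, with $F_0(x)=x_1+x_2$ and $F_1(x)=x_1$.

\subsection{The states}

We fix $\cT$ and the maps $F_c$ as in Lemma~\ref{lem:lines}. A {\em pattern} is a word $a\in(A\cup\{*\})^L$ such that $\{i:a_i=*\}\in\cT$. Its {\em class} $\kappa(a)$ is the element $c$ of $A$ such that this set belongs to $\cT_c$. A {\em setting} is a pair $\gamma=(a,t)$, where $a$ is a pattern and $t=(t_1,\dots,t_L)$ is a list of maps from $A$ to $A$, with $t_i$ constant whenever $a_i=*$. We write $t_i(*)$ for this constant, and we set
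\[
\kappa(\gamma)=\kappa(a),\qquad\qquad \val(\gamma)=\sum_{i\in[L]}t_i(a_i).
\]
Let $S$ be the set of triples $(\gamma^0,\gamma^1,\omega)$, formed by two settings and an element of $A$, such that
\[
\kappa(\gamma^1)=\val(\gamma^0)-\omega\qquad\text{and}\qquad \kappa(\gamma^0)=\val(\gamma^1)-\omega .
\]
Superscripts are read modulo $2$, and we write $\gamma^j=(a^j,t^j)$. The states have the following extension property, for every $j$:
\begin{equation}\label{eq:extension}
\begin{array}{p{13cm}}
{\em For every setting $\gamma$, every $\omega\in A$ and every pattern $a$ of class $\val(\gamma)-\omega$, some state has $\gamma^j=\gamma$, $a^{j-1}=a$ and last component $\omega$.}
\end{array}
\end{equation}
Indeed, it suffices to complete $a$ with constant maps whose values add up to $\kappa(\gamma)+\omega$. Since no class is empty, every pair $(\gamma^j,\omega)$ occurs in some state.

\medskip
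The list $\Psi$ of oracles is the following. One oracle gives $\omega$ and one gives $\kappa(\gamma^0)$. For $j\in\{0,1\}$ and $i\in[L]$, two oracles encode $a^j_i$ and $q$ oracles list the values of $t^j_i$. We treat these two groups of oracles as if they were single vertices, named $a^j_i$ and $t^j_i$. Note that $S$ and $\Psi$ only depend on $q$, and that the oracles determine the state.

\subsection{The chain}

Let $\cN$ be an instance with inputs $p=(p_1,\dots,p_m)$ and demands $(D_j,p_{\ell(j)})$, $j\in[n]$, where $n\geq 1$. We build an $(S,\Psi)$-instance $\cN^*$. We start with the digraph of $\cN$, the oracles and two new ordinary inputs $d_1,d_2$, and we add the vertices
\[
\begin{array}{rcll}
z_\ell&\leftarrow& p_\ell,\ \omega&\qquad\ell\in[m],\\[1mm]
v_{j,i}&\leftarrow& d_j,\ a^j_i&\qquad j\in[n],\ i\in[L],\\[1mm]
u_{j,i}&\leftarrow& v_{j,i},\ t^j_i&\qquad j\in[n],\ i\in[L],\\[1mm]
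c_j&\leftarrow& u_{j,1},\dots,u_{j,L},\ z_{\ell(j)},\ D_j&\qquad j\in[n],\\[1mm]
d_{j+2}&\leftarrow& v_{j,1},\dots,v_{j,L},\ c_{j+1}&\qquad 1\leq j<n.
\end{array}
\]
The vertices $d_j$, $v_{j,i}$, $u_{j,i}$ and $c_j$ form {\em stage} $j$, and $c_j$ is its {\em control}. The digraph is acyclic, since no arc goes from a stage to an earlier one. We remove all the demands of $\cN$, and we demand instead that:
\begin{enumerate}
\item[(A)] $\{z_\ell,\omega\}$ determines $p_\ell$, for each $\ell\in[m]$;
\item[(B)] $d_n$, $d_{n+1}$ and the oracles together determine $d_1$, and also $d_2$;
\item[(C)] $\{c_1\}$ determines the oracle $\kappa(\gamma^0)$.
\end{enumerate}
So each of the $m+2$ ordinary inputs has exactly one demand, and there is one demand for an oracle.

\begin{lemma}\label{lem:complete}
If $\cN$ is solvable, then so is $\cN^*$.
\end{lemma}

\begin{proof}
We extend a solution of $\cN$. We set $z_\ell=p_\ell+\omega$, which gives (A). We set $v_{j,i}=d_j$ if $a^j_i=*$ and $v_{j,i}=a^j_i$ otherwise, and we set $u_{j,i}=t^j_i(v_{j,i})$. The sum of the $u_{j,i}$ over $i$ is then $\val(\gamma^j)$. The vertex $c_j$ can compute $p_{\ell(j)}$ from $D_j$, and then $\omega$ from $z_{\ell(j)}$. So we can set
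\[
c_j=\val(\gamma^j)-\omega=\kappa(\gamma^{j-1}),
\]
which gives (C). Finally, we set $d_{j+2}=F_{c_{j+1}}(v_{j,1},\dots,v_{j,L})$. Since $c_{j+1}=\kappa(\gamma^j)$, for each state the value of $d_{j+2}$ is the image of $d_j$ under a permutation. This gives (B).
\end{proof}

\subsection{Propagation along the chain}

We now fix an arbitrary solution of $\cN^*$. For a fixed state and a fixed $p$, the pair $(d_{j+1},d_{j+2})$ is a function of the pair $(d_j,d_{j+1})$. By (B), the composition of these functions for $1\leq j<n$ is injective, so each of them is a permutation of $A^2$. Therefore:
\begin{equation}\label{eq:free}
\begin{array}{p{13cm}}
{\em For a fixed state, a fixed $p$ and $j\in[n]$, the pair $(d_j,d_{j+1})$ takes every value in $A^2$. If $j<n$ and $d_{j+1}$ is also fixed, then $c_{j+1}$ is fixed and the map $d_j\mapsto d_{j+2}$ is injective.}
\end{array}
\end{equation}

\begin{definition}
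Stage $j$ is {\em faithful} if there is a permutation $\theta$ of $A$ such that, for every assignment,
\begin{equation}\label{eq:faithful}
c_j=\theta(\kappa(\gamma^{j-1}))=\theta(\val(\gamma^j)-\omega).
\end{equation}
\end{definition}

Since $\kappa(\gamma^{j-1})$ takes all the $q$ values, stage $j$ is faithful as soon as $\kappa(\gamma^{j-1})$ is a function of $c_j$. In particular, stage $1$ is faithful by (C). Observe also that $c_j$ is a function of $(d_j,\gamma^j,\omega,p)$, and that this quadruple takes all possible values, by (\ref{eq:extension}) and (\ref{eq:free}).

\medskip
We denote by $V_{j,i}$ and $U_{j,i}$ the local functions of $v_{j,i}$ and $u_{j,i}$. The next lemma shows that in a faithful stage the vertices $v_{j,i}$ behave as in Lemma~\ref{lem:complete}, up to permutations.

\begin{lemma}\label{lem:rigid}
Suppose that stage $j$ is faithful and $j<n$. Then for each $i\in[L]$ there are permutations $\rho_i$ and $\pi_i$ of $A$ such that
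\[
\forall d,\alpha\in A,\qquad V_{j,i}(d,\alpha)=\rho_i(\alpha)\quad\text{and}\quad V_{j,i}(d,*)=\pi_i(d).
\]
\end{lemma}

\begin{proof}
Let $i\in[L]$ and choose $h\neq i$ in $[L]$. Fix $p$ and take $\omega=0$. Consider the settings $\gamma^j$ in which $a^j_h=*$, $a^j_i=\alpha\in A$, the other letters are $0$, $t^j_i=t$ is an arbitrary map, and the other maps are zero. These are settings because $\{h\}\in\cT$, and $\val(\gamma^j)=t(\alpha)$. The values of the in-neighbors of $c_j$ other than $u_{j,i}$ then depend only on the value $d$ of $d_j$. So (\ref{eq:faithful}) gives maps $g_d:A\to A$ such that, for all $d$, $\alpha$ and $t$,
\[
g_d\big(U_{j,i}(V_{j,i}(d,\alpha),t)\big)=\theta(t(\alpha)).
\]
Suppose that $V_{j,i}(d,\alpha)=V_{j,i}(d',\alpha')=v$ with $\alpha\neq\alpha'$. Then, as $t$ varies, the single symbol $U_{j,i}(v,t)$ determines the pair $(t(\alpha),t(\alpha'))$, through $g_d$ and $g_{d'}$. This is impossible, since this pair takes $q^2$ values. So the $q$ non-empty sets $\{V_{j,i}(d,\alpha):d\in A\}$, $\alpha\in A$, are pairwise disjoint. They are thus distinct singletons, and this gives $\rho_i$.

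\medskip
Now take a state in which the only $*$ of $a^j$ is in position $i$. By the first part, among $v_{j,1},\dots,v_{j,L}$ only $v_{j,i}$ can depend on $d_j$. So $d\mapsto V_{j,i}(d,*)$ is injective by (\ref{eq:free}), and this gives $\pi_i$.
\end{proof}

\begin{lemma}\label{lem:propagation}
Every stage is faithful.
\end{lemma}

\begin{proof}
Suppose that stage $j<n$ is faithful, and let $\rho_i$ and $\pi_i$ be given by Lemma~\ref{lem:rigid}. Let $\Delta$ be the local function of $d_{j+2}$, and for $c\in A$ let $H_c:A^L\to A$ be defined by
\[
H_c(x)=\Delta(\pi_1(x_1),\dots,\pi_L(x_L),c).
\]
Take any assignment, and let $c$ and $b$ be the resulting values of $c_{j+1}$ and $\kappa(\gamma^j)$. We claim that $H_c$ reads the class $\cT_b$.

\medskip
Consider a $T$-line with $T\in\cT_b$, and let $x_i$, $i\notin T$, be its fixed coordinates. Let $a$ be the pattern with $a_i=*$ for $i\in T$ and $a_i=\rho_i^{-1}(\pi_i(x_i))$ for $i\notin T$. Its class is $b=\val(\gamma^{j+1})-\omega$. So by (\ref{eq:extension}) we can change the state in such a way that $a^j=a$, without changing $\gamma^{j+1}$ and $\omega$. We keep $p$. By (\ref{eq:free}), we can also keep the value of $d_{j+1}$ while $d_j$ ranges over $A$. The value of $c_{j+1}$ is then still $c$. Hence $d_{j+2}$ is the image under $H_c$ of the word of the line that has the value $d_j$ on $T$. By (\ref{eq:free}), $H_c$ is injective on the line, and the claim is proved.

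\medskip
Since no map reads two classes, $b$ is a function of $c$. So stage $j+1$ is faithful, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\cN^*$ is solvable, then so is $\cN$.
\end{lemma}

\begin{proof}
We show that the restriction to $\cN$ of our solution of $\cN^*$ is a solution. Let $j\in[n]$ and $\ell=\ell(j)$, and suppose that $p$ and $p'$ give the same values on $D_j$. Let $\mu$ and $\mu'$ be the maps $\omega\mapsto z_\ell$ obtained with $p_\ell$ and $p'_\ell$. Fix $\gamma^j$ and the value of $d_j$, so that the values of the $u_{j,i}$ are fixed. Then $c_j=g(z_\ell)$ for a map $g$ which is the same for $p$ and $p'$. Since stage $j$ is faithful,
\[
\forall\omega\in A,\qquad g(\mu(\omega))=\theta(\val(\gamma^j)-\omega)=g(\mu'(\omega)).
\]
So $\mu=\mu'$ by (\ref{eq:cancel}), and thus $p_\ell=p'_\ell$ by (A).
\end{proof}

\section{Network coding with a fixed number of pairs}\label{sec:unicast}

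\subsection{Reduction to unicast instances}

The next lemma is a version of the construction of Dougherty and Zeger \cite{DZ06}. We include the short proof.

\begin{lemma}\label{lem:DZ}
Let $u$ be an input with $h$ demands in an instance. By adding $h$ inputs and $2h$ other vertices, one obtains an equivalent instance in which $u$ and each new input have exactly one demand, and the other inputs keep their demands.
\end{lemma}

\begin{proof}
Let $(D_i,u)$, $i\in[h]$, be the demands for $u$, and set $u_0=u$. For $i\in[h]$ we add an input $w_i$ and the vertices $y_i\leftarrow u_{i-1},w_i$ and $u_i\leftarrow y_i,w_i$. We replace the demands for $u$ by $(\{u_h\},u)$ and $(D_i\cup\{y_i\},w_i)$, $i\in[h]$. A solution of the old instance is extended by $y_i=u_{i-1}+w_i$ and $u_i=y_i-w_i$.

\medskip
Conversely, take a solution of the new instance, and two assignments of the old inputs that agree on $D_i$. Set $w_j=0$ for $j\neq i$. By (\ref{eq:cancel}), the map $w_i\mapsto y_i$ is the same for the two assignments. So, for $w_i=0$, they give the same value to $y_i$, hence to $u_i,\dots,u_h$, and hence to $u$.
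\end{proof}

Putting the three constructions together, we get the general reduction.

\begin{theorem}\label{thm:merge}
For every $q\geq 2$ there is a constant $C_q$ such that every instance with $m$ inputs can be turned, in polynomial time, into an equivalent $(m+C_q)$-unicast instance of linear size.
\end{theorem}

\begin{proof}
Let $\cN$ be the instance. Adding a trivial demand if necessary, we may assume that it has a demand. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, $\cN$ is equivalent to $\cN^*$, which has linear size. We remove the oracles of $\cN^*$ with Lemma~\ref{lem:oracles}. Each of the inputs $p_1,\dots,p_m,d_1,d_2$ still has exactly one demand. The other inputs and the number of their demands do not depend on $\cN$. It remains to apply Lemma~\ref{lem:DZ} to each of these other inputs.
\end{proof}

\subsection{NP-completeness}

\begin{theorem}\label{thm:unicast}
For all fixed $q\geq 2$ and $k\geq C_q+2$, it is NP-complete to decide whether a $k$-unicast instance is solvable over an alphabet of size $q$.
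\end{theorem}

\begin{proof}
A certificate lists the value of each vertex under each of the $q^k$ assignments. One checks that the in-neighbors of each non-input vertex determine it, and that the demands are satisfied. So the problem is in NP.

\medskip
For hardness we use the connection with colorings observed by Rasala Lehman and Lehman \cite{LL04}. Given an undirected graph $H$, take two inputs $p_1,p_2$ and a vertex $h_v\leftarrow p_1,p_2$ for each vertex $v$ of $H$. For each edge $uv$, demand that $\{h_u,h_v\}$ determines $p_1$ and $p_2$. Let $O_q$ be the graph on the maps from $A^2$ to $A$ in which two maps are adjacent if they are jointly injective. The solutions of the instance are exactly the homomorphisms from $H$ to $O_q$. The graph $O_q$ has no loop, and $p_1$, $p_2$ and $p_1+p_2$ form a triangle. We can thus apply the theorem of Hell and Ne\v{s}et\v{r}il \cite{HN90}: {\em For every fixed loopless non-bipartite graph, it is NP-complete to decide whether a given graph has a homomorphism to it.} (For $q=2$ our problem is just $3$-colorability.)

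\medskip
Theorem~\ref{thm:merge} with $m=2$ now gives the case $k=C_q+2$. For larger $k$, we add isolated inputs $u$ with the demands $(\{u\},u)$.
\end{proof}

\subsection{Number of coding vertices}

A vertex is {\em coding} if its local function depends on at least two of its in-neighbors.

\begin{proposition}\label{pro:coding}
Let $k=C_q+1$. For every $n$ there is a solvable $k$-unicast instance all of whose solutions have at least $n$ coding vertices.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:merge} to the instance $\cN$ with a single vertex $p_1$ and $n+1$ copies of the demand $(\{p_1\},p_1)$. The resulting instance is solvable. By the proofs of Lemmas~\ref{lem:DZ} and~\ref{lem:oracles}, each of its solutions gives a solution of $\cN^*$ with the same local functions, up to unary maps applied to the oracles. By Lemmas~\ref{lem:rigid} and~\ref{lem:propagation}, for each $j\in[n]$ the function $V_{j,1}$ depends on both $d_j$ and $a^j_1$. So $v_{j,1}$ is coding in the solution we started with.
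\end{proof}

\section{Number of fixed points}\label{sec:fixed}

\subsection{From instances to digraphs}

Given a $k$-unicast instance $\cN$, let $G_\cN$ be the digraph obtained from $\cN$ by adding, for each demand $(D,u)$, an arc from every vertex of $D$ to $u$. The following correspondence is due to Riis \cite{R07}.

\begin{lemma}\label{lem:riis}
We have $\tau(G_\cN)\leq k$ and $\phi'_q(G_\cN)\leq q^k$. Furthermore, $\phi'_q(G_\cN)=q^k$ if and only if $\cN$ is solvable.
\end{lemma}

\begin{proof}
The inputs meet all the cycles of $G_\cN$. A network $f$ on a subgraph of $G_\cN$ consists of a code for $\cN$ and, for each demand $(D,u)$, of a function $f_u$ of the values on $D$. Each assignment of the inputs extends to at most one fixed point, and it does extend if and only if each $f_u$ returns the value of $u$. So $f$ has at most $q^k$ fixed points, and the $f_u$ can be chosen to give $q^k$ of them exactly when the code is a solution.
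\end{proof}

To pass from $\phi'_q$ to $\phi_q$, let $G^+$ be obtained from $G$ by adding a new vertex $o$ and an arc from $o$ to each vertex of $G$.

\begin{lemma}\label{lem:strict}
For every digraph $G$, we have $\tau(G^+)=\tau(G)$ and $\phi_q(G^+)=\phi'_q(G)$.
\end{lemma}

\begin{proof}
The vertex $o$ is on no cycle. Its local function is constant, and substituting this constant shows that $\phi_q(G^+)\leq\phi'_q(G)$. Conversely, let $f$ be a network on a subgraph of $G$. We set $f^+_o=0$. For each vertex $v$ of $G$ we set $f^+_v=f_v$ if $x_o=0$. If $x_o\neq 0$, we let $f^+_v$ be the sum of the values of the in-neighbors of $v$ in $G$ plus a constant, chosen so that this function differs from $f_v$. Then $f^+$ has interaction graph $G^+$ and as many fixed points as $f$.
\end{proof}

\begin{theorem}\label{thm:fixed}
For every $q\geq 2$ there are constants $k_q$ and $K_q$ such that the following holds, for both $\varphi=\phi'_q$ and $\varphi=\phi_q$.
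\begin{enumerate}
\item For every fixed $k\geq k_q$, it is NP-complete to decide whether a digraph $G$ with $\tau=k$ satisfies $\varphi(G)=q^\tau$.
\item For every fixed $K\geq K_q$, it is NP-complete to decide whether a digraph $G$ satisfies $\varphi(G)\geq K$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that $\varphi(G)\geq K$ is in NP for fixed $K$. A certificate is a list of $K$ distinct points in which the value of each vertex is a function of the values of its in-neighbors. For $\phi_q$, this partial function must also extend to a function of which all the $\delta$ variables are essential, where $\delta$ is the in-degree. This is always possible if $q^{\delta-1}>K+2\delta$: for each variable in turn, we can pick two unused points that differ only in that variable and give them distinct values. Otherwise $\delta$ is bounded and we can try all the extensions.

\medskip
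By Lemma~\ref{lem:strict}, it is enough to prove hardness for $\phi'_q$. Let $k\geq k_q=C_q+2$, let $\cN$ be a $k$-unicast instance, and let $G=G_\cN$. We can compute $\tau(G)\leq k$ in polynomial time. If $\tau(G)=k$, we output $G$. If $\tau(G)<k$, then $\cN$ is not solvable, by the feedback bound, and we output a fixed digraph with $\tau=k$ and $\phi'_q<q^k$. The symmetric $5$-cycle together with $k-3$ isolated loops will do, since the $5$-cycle has $\tau=3$ and $\phi'_q\leq q^{5/2}$ \cite{CM11}. The first statement then follows from Theorem~\ref{thm:unicast} and Lemma~\ref{lem:riis}.

\medskip
For the second, take $k=k_q$, choose $r$ such that $(q^k-1)^r\leq q^{kr-1}$, and set $K_q=q^{kr}$. Given $K\geq K_q$, let $h\geq 0$ be such that $q^{kr+h-1}<K\leq q^{kr+h}$. Let $G'$ be the disjoint union of $r$ copies of $G_\cN$ and $h$ loops, so that $\phi'_q(G')=\phi'_q(G_\cN)^r\,q^h$. If $\cN$ is solvable, this number is $q^{kr+h}\geq K$. Otherwise it is at most $(q^k-1)^rq^h<K$.
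\end{proof}

\subsection{Two consequences}

The first consequence is structural and does not depend on any complexity assumption.

\begin{proposition}\label{pro:motifs}
Let $K=q^{C_q+1}$. There is no finite family of digraphs such that $\phi'_q(G)\geq K$ if and only if $G$ contains a subdivision of a member of the family.
\end{proposition}

\begin{proof}
Suppose that such a family exists, and that all its members have fewer than $n$ vertices. Let $\cN$ be given by Proposition~\ref{pro:coding}. Then $G_\cN$ contains a subdivision $G'$ of a member of the family, and $\phi'_q(G')\geq K$. As in Lemma~\ref{lem:riis}, a network on $G'$ with $K$ fixed points, extended by constants, gives a solution of $\cN$. Its coding vertices have in-degree at least two in $G'$. So there are fewer than $n$ of them, a contradiction.
\end{proof}

The second concerns index coding, through its known equivalence with solvability \cite{R07,G18}. Let $G$ be a digraph on $n$ vertices. An {\em index code} of length $\ell$ is a map $E:A^n\to A^\ell$ such that each $x_v$ can be computed from $E(x)$ and from the values of the in-neighbors of $v$.

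\begin{proposition}
For every fixed $k\geq C_q+2$, it is NP-hard to decide whether a digraph on $n$ vertices has an index code of length $n-k$.
\end{proposition}

\begin{proof}
We show that $G_\cN$ has such a code if and only if the $k$-unicast instance $\cN$ is solvable. If it has one, some fiber of $E$ has at least $q^k$ points. These are fixed points of the network formed by the decoding functions for that fiber, so $\cN$ is solvable. Conversely, let $f$ be a network on a subgraph of $G_\cN$ with $q^k$ fixed points. For $x\in A^n$, let $\bar x$ be the fixed point that agrees with $x$ on the inputs, and let $E(x)$ list the $n-k$ other coordinates of $x-\bar x$. From $E(x)$, the vertex $v$ obtains $\bar x$ on its in-neighbors, then $\bar x_v=f_v(\bar x)$, and finally $x_v$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Our constants are large. For $q=2$ the set $S$ has $648$ states, and the proof only gives $C_2<10^9$. Almost all the pairs are spent in Lemma~\ref{lem:oracles}, since the chain itself uses two inputs. We do not know the least number of pairs for which the problem is NP-complete, and in particular we do not settle the case of three pairs. Our reduction is also specific to exact decoding over a given alphabet. {\em Is there a single value of $k$ for which Theorem~\ref{thm:unicast} holds for all $q$?}

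\medskip
Let us finally come back to monotone Boolean networks. Following \cite{ARS17}, let $\phi_m$ and $\phi'_m$ be the analogues of $\phi$ and $\phi'$ for this class. We do not know whether $\phi'_m(G)\geq K$ can be decided in polynomial time for every fixed $K$. For $\phi_m$ the situation is much simpler, because a vertex cannot ignore an arc, and the threshold can be read off from \cite{ARS17}.

\begin{proposition}
Deciding whether $\phi_m(G)\geq K$ is polynomial for $K\leq 3$ and NP-hard for $K=4$.
\end{proposition}

\begin{proof}
By \cite{ARS17}, $\phi_m(G)\geq\nu+1$, with equality if $\nu\leq 1$. So for $K\leq 3$ the condition means that $\nu\geq K-1$, which can be tested in polynomial time \cite{RRST96}.

\medskip
For $K=4$ we use \cite[Theorem~3]{ARS17}: {\em $\phi_m(G)=2^\tau$ if and only if $G$ has a special packing of $\tau$ cycles.} Given disjoint cycles, a path is {\em principal} if its arcs and its internal vertices avoid them. The packing is {\em special} if each of its vertices that ends a principal path from another of the cycles also ends a principal path from its own cycle or from a vertex of in-degree zero.

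\medskip
Take a formula with $n$ variables and $m$ clauses of three literals. We form a first ring with the paths $a_{i-1}x_ia_i$ and $a_{i-1}\bar x_ia_i$, where $i\in\mathbb{Z}/n\mathbb{Z}$, and a second ring with the paths $b_{j-1}y_{j,h}b_j$, where $j\in\mathbb{Z}/m\mathbb{Z}$ and $h\in[3]$. We add an arc to $y_{j,h}$ from the negation of the $h$th literal of clause $j$, and a new vertex $o$ with an arc to each literal. Then $\tau=2$. A packing of two cycles selects one literal for each variable, which we regard as true, and one vertex $y_{j,h}$ for each clause.

\medskip
No path goes from the second ring to the first, and each $b_j$ ends a principal path from $b_{j-1}$. So it remains to consider a selected vertex $y_{j,h}$. If its literal is true, it ends a principal path from $o$. If its literal is false, the only principal path ending in it is an arc from the first cycle. Hence $\phi_m(G)=4$ if and only if the formula is satisfiable.
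\end{proof}

\end{document}
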